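# Chasing Convex Functions with Many Long-term Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the cost of imposing many long-term constraints on convex function chasing. A player moves in $\mathbb R^d$ and consumes $m$ budgeted resources, each with its own convex hitting costs and its own switching norm. We give an online algorithm that uses at most $O(d+\log m)$ times each budget whenever the budgets can be met offline, and we show that this is optimal. For convex body chasing, any number of norms can be controlled together with competitive ratio $d$, the same as for one norm. The algorithm also handles a long-term demand constraint in an arbitrary norm, with matching lower bounds. Without convexity, the two losses multiply: for $k$-server with $m$ metrics, the optimal factor is $\Theta(k\log m)$ deterministically and $\Theta(\log^2k\,\log m)$ with randomization.

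## 1. Introduction

This paper studies online metric problems whose decisions are tied together by many *long-term constraints*. In convex function chasing (CFC), a player sees a convex function, picks a point in $\mathbb R^d$, and pays the function value plus the distance moved. The usual objective adds these payments into one number. Here each decision draws on several resources that cannot be exchanged for one another, and each resource has a budget for the whole horizon.

Such constraints arise in computing and energy systems. A workload shifted among data centers emits carbon, uses electricity at each site, and occupies the links it crosses. The first two depend on where it runs and the third on how it moves.

Two lines of work each cover part of this setting. *Online metric problems* (Borodin et al., 1992; Manasse et al., 1990; Friedman & Linial, 1993) have switching costs but a single objective. Convex body chasing, the case of CFC in which requests are sets, has competitive ratio at most $d$ in every norm (Sellke, 2020; see also Argue et al., 2021) and $\Omega(d)$ in every norm (Christianson, 2026). *Online load balancing and packing* (Azar et al., 1995; Aspnes et al., 1997; Buchbinder & Naor, 2009) handle $m$ resources at a logarithmic loss, but have no switching costs. Long-term constraints also appear in online learning (Mahdavi et al., 2012), where the benchmark is a fixed decision rather than the best trajectory.

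The closest precursor is the work of Lechowicz et al. (2024). They solve CFC with one demand constraint, for weighted $\ell_1$ norms and hitting costs with bounded gradients, and they ask about other norms and metrics. Lechowicz et al. (2025) treat one deadline constraint on a finite metric, and describe the competitive analysis of metric problems under long-term constraints as a long-standing open problem. Min-max objectives have been studied with one resource per page in paging (Chiplunkar et al., 2023) and one per server in $k$-server (Daneshvaramoli et al., 2025). We know of no competitive bound for CFC under several general long-term constraints. We therefore ask: *How much harder does an online metric problem become under $m$ long-term constraints, including constraints on its own switching?*

**Contributions.** We answer this question up to constant factors for CFC and for $k$-server. The table gives the optimal worst-case factor by which an online algorithm must exceed budgets that can be met offline.

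| Problem | One resource (known) | $m$ resources (this paper) |
|---|---|---|
| Convex body chasing | $d$ | $d$ |
| Convex function chasing | $\Theta(d)$ | $\Theta(d+\log m)$ |
| Deterministic $k$-server | $\Theta(k)$ | $\Theta(k\log m)$ |
| Randomized $k$-server | $\Theta(\log^2k)$ | $\Theta(\log^2k\,\log m)$ |

Section 3 proves the first two rows. We start from Sellke's functional Steiner point and the exponential prices of online load balancing. The new step is the choice of norm. If the Steiner point is computed in the combination of the given norms whose dual ball has the largest volume, then its movement is small in all of them at once.

Section 4 adds a demand constraint over a horizon $T$. When no budget may be exceeded, the best fraction of the demand that can be guaranteed is $\Theta(1/(d+\log m+\log T))$. We also obtain the optimal worst-case ratio for the objective of Lechowicz et al. (2024) with arbitrary norms and convex costs.

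Section 5 proves the last two rows, by reducing $k$-server with $m$ metrics to ordinary $k$-server in a larger space. Its lower bound shows that the additive behavior of CFC fails for general metric problems.

## 2. Problem Formulation and Preliminaries

**Convex function chasing with many long-term constraints.** The player knows seminorms $\|\cdot\|_1,\dots,\|\cdot\|_q$ on $\mathbb R^d$ and starts at $x_0=0$. (The subscripts are indices.) Round $t$ reveals a nonempty compact convex set $X_t$ and continuous convex functions $f_t,g_{t,1},\dots,g_{t,m}:X_t\to[0,\infty)$. The player then chooses $x_t\in X_t$. For a solution $x=(x_t)$, write
$$F(x)=\sum_t f_t(x_t),\qquad G_i(x)=\sum_t g_{t,i}(x_t),\qquad \ell_j(x)=\sum_t\|x_t-x_{t-1}\|_j .$$
The switching cost and total cost are
$$S(x)=\max_{a\in\mathcal A}\sum_j a_j\ell_j(x),\qquad \mathrm{cost}(x)=F(x)+S(x),$$
where $\mathcal A\subset\mathbb R^q_{\ge0}$ is a known compact convex set. The simplex gives $S=\max_j\ell_j$, and every monotone norm of $(\ell_1,\dots,\ell_q)$ has this form. A solution is *admissible* if $G_i\le1$ for all $i$.

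**Assumptions.** The sum of the seminorms is a norm, and $\mathcal A$ contains a strictly positive vector. We assume no bounds on gradients or on the diameters of the sets.

**An example motivating application.** Let the coordinates of $x_t$ be the loads of $d$ servers, and let $X_t$ contain the allocations that serve the current traffic. Then $f_t$ can measure emissions and $g_{t,i}$ the electricity used at site $i$. The seminorm $\|\cdot\|_j$ can measure the total change of load on the servers behind link $j$.

**The budget problem.** Take $q=m$ and $f_t=0$, and let $C_i=G_i+\ell_i$ be the consumption of resource $i$. An algorithm has *augmentation* $\beta$ if it achieves $\max_iC_i\le\beta$ on every input for which some solution has $\max_iC_i\le1$. For randomized algorithms we require $\max_i\mathbb E\,C_i\le\beta$ against an oblivious adversary.

**Competitive analysis.** Augmentation is equivalent, up to a constant, to the competitive ratio for the objective $\max_iC_i$. A $\beta$-competitive algorithm clearly has augmentation $\beta$. Conversely, once the optimum of the current prefix is positive, let $B$ be the least power of two above it. Follow a simulated run with budgets $B$ on the whole prefix, and pass through the origin when $B$ changes. This pays for each run at most twice, and the values of $B$ sum to at most $4\,\mathrm{OPT}$. The ratio is therefore at most $8\beta$.

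Randomization does not help in Sections 3 and 4. By Jensen's inequality, the deterministic algorithm that plays $\mathbb E\,x_t$ does at least as well. We prove the lower bounds there for deterministic algorithms.

## 3. Designing Competitive Algorithms

**Challenges.** Replacing the $m$ norms by their sum gives a guarantee that is weaker by a factor $m$. The usual remedy is to put an exponential price on each resource and run a competitive algorithm on the priced instance. This leads to a product of the unconstrained ratio and $\log m$. It also makes the norm change over time.

We put prices only on hitting costs. For switching costs we fix one norm in advance, chosen so that the movement balances itself.

**Algorithm description.** For $a\in\mathcal A$, let $N_a=\sum_ja_j\|\cdot\|_j$, with dual ball
$$K_a=\{v:\langle v,x\rangle\le N_a(x)\text{ for all }x\}.$$
Choose $a^*\in\mathcal A$ to maximize the volume $|K_a|$, and set $N=N_{a^*}$ and $K=K_{a^*}$. The maximum volume is positive, so $N$ is a norm. Write $\|\cdot\|_*$ for its dual norm.

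The algorithm has parameters $\eta\in(0,1]$, $\delta>0$ and $\lambda,D\ge0$. The last two, and the concave functions $c_t\ge0$ below, are used only in Section 4. *In this section $\lambda=D=0$.* Given price vectors $w_s\in\mathbb R^m_{\ge 0}$, define the pseudo-costs $\varphi_s=f_s+\langle w_s,g_s\rangle-\lambda c_s$. Set $h_0=0$ and
$$h_t(v)=\min_{y_0=0,\ y_s\in X_s}\ \sum_{s\le t}\big[\varphi_s(y_s)+N(y_s-y_{s-1})\big]-\langle v,y_t\rangle. \tag{1}$$
This is the concave conjugate of the work function of the priced instance.

> **Algorithm 1 (Maximum-volume Steiner point).**
> Let $\mu$ be the probability measure on $K$ with density proportional to $e^{-D\|v\|_*}$. Set $w_{0,i}=\delta/m$. In round $t$:
>
> 1. Writing $h_t(v;w)$ for (1) with $w_t=w$, choose $w_t\ge0$ to maximize
> $$\int h_t(v;w)\,d\mu(v)-\frac1\eta\sum_i\Big(w_i\ln\frac{w_i}{w_{t-1,i}}-w_i\Big).$$
> 2. Play $x_t=-\int\nabla h_t(v)\,d\mu(v)$.

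For uniform $\mu$, step 2 is the functional Steiner point of Sellke (2020), which extends the algorithm of Bubeck et al. (2020) for nested bodies. Step 1 is a concave maximization that makes the prices reflect consumption in the current round. Maximizing a volume to obtain a balance condition is a classical device in optimal design and convex geometry (Kiefer & Wolfowitz, 1960; compare Petty, 1961).

We state the guarantee here and prove it in Appendix A.

**Theorem 3.1.** *Let $\eta<1$, and let $V$ be the cost of any admissible solution. Algorithm 1 satisfies*
$$F(x)\le V+\delta,\qquad S(x)\le\frac{d\,(V+\delta)}{1-\eta},\qquad G_i(x)\le\frac1\eta\ln\frac{m(1+\eta V/\delta)}{1-\eta}\quad\text{for all }i.$$
*If $m=0$, so that step 1 is omitted, then $F(x)\le V$ and $S(x)\le dV$.*

The number $q$ of seminorms does not appear in these bounds, and the dimension does not appear in the bound on $G_i$. Suppose the admissible optimum lies in a known range $[L,\theta L]$, and take $\delta=\eta L$ with $\eta\le\frac12$. The algorithm is then $(1+O(\eta))(d+1)$-competitive, and $G_i=O(\eta^{-1}\log(2m\theta))$.

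**Corollary 3.2.** *Convex body chasing has a $d$-competitive algorithm for every monotone norm of the path lengths in any number of seminorms.*

**Corollary 3.3.** *The budget problem has a deterministic algorithm with augmentation $4d+2\ln(3m)$.*

The first corollary is the case $m=0$, $f_t=0$. For the second, let $\mathcal A$ be the simplex and take $\eta=\frac12$, $\delta=1$. A solution within the budgets is admissible and has $V\le1$.

**On the tightness of the bounds.** Both terms are necessary.

**Theorem 3.4.** *If all the seminorms are the $\ell_\infty$ norm, every algorithm for the budget problem has augmentation at least $d$, even when all hitting costs vanish. For every choice of seminorms, the augmentation is at least $\frac12\lfloor\log_2m\rfloor$.*

Thus the constant in Corollary 3.2 is exact, and the optimal augmentation is $\Theta(d+\log m)$.

## 4. Demand Constraints

We now require the player to make progress as well as to respect budgets.

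**Demand model.** There is a single arbitrary norm, so $S=\ell$ is the path length in that norm. The origin is an off state: $0\in X_t$ and $f_t(0)=g_{t,i}(0)=0$. Round $t$ also reveals a continuous concave function $c_t:X_t\to[0,1]$. The progress of a solution is $z(x)=\sum_tc_t(x_t)$, and the demand is one unit. The player knows an upper bound $T$ on the number of rounds.

**Algorithm description.** Progress earns a reward $\lambda$ per unit, so pseudo-costs can be negative and $h_t$ need not increase with $t$. We therefore make $\mu$ very small near the boundary of $K$, in the spirit of the exponential perturbations of Kalai & Vempala (2005). Run Algorithm 1 with
$$\eta=1,\qquad D=3d+2\ln T.$$
Once the progress reaches $1$, play $0$ in all later rounds. The proofs for this section are in Appendix B.

**Theorem 4.1.** *For all $\lambda,\delta>0$, this algorithm satisfies, on every input,*
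$$\mathrm{cost}(x)\le10\lambda D,\qquad G_i(x)\le\ln\big(m(1+2\lambda/\delta)\big).$$
*The cost bound includes a final return to the origin. Moreover, for every admissible $y$,*
$$z(x)\ge\min\Big\{1,\ z(y)-\frac{\mathrm{cost}(y)+\delta}{\lambda}\Big\}.$$

The first consequence concerns hard budgets. Let $f_t=0$, and call a solution *safe* if $\ell\le1$ and all $G_i\le1$. An algorithm is safe if its solution is safe on every input.

**Corollary 4.2.** *There is a safe algorithm that achieves progress at least $1/(80D+2\ln(9m))$ whenever some safe solution meets the demand.*

The second concerns the objective of Lechowicz et al. (2024). Unmet demand is bought at the end at price $U$ per unit, which is how their analysis charges the compulsory trade. The objective is thus $\mathrm{cost}(x)+U(1-z(x))_+$. Assume that its optimum over admissible solutions is at least a known $L\in(0,U]$. This holds, for example, if $f_t\ge Lc_t$. Let $\theta=U/L$.

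**Corollary 4.3.** *This objective has a $\min\{\theta,\,12\sqrt{\theta D}\}$-competitive algorithm with $G_i\le\ln(m(1+2\sqrt\theta))$.*

Already for $m=0$, this covers every norm and all convex hitting costs, with no restriction on the size of the switching costs. The ratio of Lechowicz et al. (2024) is better when switching is cheap, but tends to $\theta$ as switching becomes expensive.

**On the tightness of the bounds.** The progress guarantee and the competitive ratio are both optimal.

**Theorem 4.4.** *Consider the $\ell_\infty$ norm, with $d\ge2$ and $T\ge\max\{d,\log_2m,257\}$.*

1. *In the setting of Corollary 4.2, every safe algorithm has worst-case progress $O(1/(d+\log m+\log T))$.*
2. *In the setting of Corollary 4.3, every algorithm has competitive ratio $\Omega(\min\{\theta,\sqrt{\theta(d+\log T)}\})$, even without budgets and with $f_t=Lc_t$.*

## 5. General Metrics

We next ask whether the additive loss persists without convexity. Let $X$ be a set with $m$ known pseudometrics $d_1,\dots,d_m$, possibly unbounded. There are $k$ servers, initially at a common point $o$. Each request $r_t\in X$ must be visited by a server, and $C_i$ is the total distance traveled in $d_i$. Augmentation is defined as in Section 2.

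**Algorithm description.** Exponential prices give a weighted metric that grows over time. Restarting an algorithm whenever that metric changes is too expensive. Instead, we place all the weighted metrics inside one normed space, and run a single $k$-server algorithm there. The proofs are in Appendix C.

**Theorem 5.1.** *Suppose that $k$-server has a $\rho$-competitive algorithm with no additive term, on every metric space and from every start at distinct points. Then $k$-server with $m$ pseudometrics has an algorithm with augmentation $32\rho\ln(2m)$. It is deterministic if the given algorithm is.*

The hypothesis holds deterministically with $\rho=4k-2$ (Koutsoupias & Papadimitriou, 1995; Emek et al., 2010). It holds with randomization for $\rho=O(\log^2k)$ by Theorem 1.1 of the recent preprint OpenAI (2026). Only our randomized upper bound depends on that preprint.

**On the tightness of the bounds.** Here the product is unavoidable.

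**Theorem 5.2.** *For all $k\ge3$ and $m\ge2$, there is a finite set with $m$ pseudometrics on which every deterministic algorithm has augmentation $\Omega(k\log m)$. There is also one on which every randomized algorithm has augmentation $\Omega(\log^2k\,\log m)$.*

## 6. Conclusion

Many long-term constraints cost an additive $\log m$ in convex function chasing, nothing in convex body chasing, and a multiplicative $\log m$ in $k$-server. We have not addressed running time. Three other questions remain open. (i) What is optimal when a demand constraint is combined with several switching norms? (ii) What is the optimal augmentation for $n$-point metrical task systems when the budgets are comparable to the diameter? (iii) Can the randomized $k$-server bound hold with high probability, rather than in expectation for each resource?

# Appendix

## A. Proofs for Section 3 (Competitive Algorithms)

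Throughout, $n=n(v)$ is the outer Euclidean unit normal of $\partial K$, which exists almost everywhere, and $d\sigma$ is surface measure.

### A.1. The maximum-volume norm

**Lemma A.1.** *For every $a\in\mathcal A$, we have $\int_{\partial K}N_a(n)\,d\sigma\le d\,|K|$.*

*Proof.* The support function of $K_a$ is $N_a$, which is linear in $a$. Hence, for $s>0$,
$$K+sK_a=(1+s)\,K_{(a^*+sa)/(1+s)}.$$
Since $\mathcal A$ is convex and $K$ has maximum volume, $|K+sK_a|\le(1+s)^d|K|$, with equality at $s=0$.

Minkowski's first variation formula (Schneider, 2014, Section 5.1) states that, for a compact convex set $K'$, the right derivative of $|K+sK'|$ at $0$ is the integral over $\partial K$ of the support function of $K'$ evaluated at $n$. Comparing derivatives at $0$ proves the lemma. ∎

### A.2. Basic properties of Algorithm 1

The next lemma holds for all parameter values. In parts (c) and (d), all totals are taken over the first $\tau$ rounds, and $\Phi=\sum_iw_{\tau,i}$.

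**Lemma A.2.**

*(a) For $v\in K$ and every minimizer $y$ in (1), we have $h_t(v)-h_{t-1}(v)\ge\varphi_t(y_t)$. For almost every $v$, all minimizers end at the same point $\xi_t(v)=-\nabla h_t(v)$. In particular, $x_t\in X_t$.*

*(b) Step 1 has a unique maximizer. It satisfies $w_{t,i}=w_{t-1,i}\exp(\eta\bar g_{t,i})$, where $\bar g_{t,i}=\int g_{t,i}(\xi_t)\,d\mu$.*

*(c) We have $G_i(x)\le\eta^{-1}\ln(m\Phi/\delta)$ and*
$$F(x)+\frac{\Phi-\delta}{\eta}-\lambda z(x)\le\int h_\tau\,d\mu.$$

*(d) For every admissible $y$ and every $v$,*
$$h_\tau(v)\le\mathrm{cost}(y)+\Phi-\lambda z(y)-\langle v,y_\tau\rangle.$$

*Proof.* (a) For $v\in K$, we have $N(y_t-y_{t-1})-\langle v,y_t\rangle\ge-\langle v,y_{t-1}\rangle$. Substituting this in (1) gives the inequality.

The function $h_t$ is a minimum of affine functions with bounded slopes. It is therefore concave, Lipschitz, and differentiable almost everywhere. For each minimizer, $-y_t$ is a supergradient, so $y_t=-\nabla h_t(v)$ wherever the gradient exists. The average of these points lies in $X_t$ by convexity.

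(b) For fixed $v$, the function $h_t(v;\cdot)$ is a minimum over a compact set of affine functions with bounded slopes $g_t(y_t)$. Fix $w$. By (a), for almost every $v$ all minimizers have the same slope. Danskin's theorem and bounded convergence show that $\int h_t(v;w)\,d\mu$ has partial derivatives $\int g_{t,i}(\xi_t)\,d\mu$.

The objective of step 1 is strictly concave, tends to $-\infty$ at infinity, and has infinite inward slope at $w_i=0$. It has a unique maximizer, which is interior. The stated formula is the first-order condition.

(c) By Jensen's inequality and (b),
$$G_i(x)\le\sum_t\bar g_{t,i}=\eta^{-1}\ln(w_{\tau,i}/w_{0,i})\le\eta^{-1}\ln(m\Phi/\delta).$$
Part (b) also gives $w_{t,i}-w_{t-1,i}=w_{t,i}(1-e^{-\eta\bar g_{t,i}})\le\eta\,w_{t,i}\bar g_{t,i}$. Integrating (a), and applying Jensen's inequality to $f_t$ and $c_t$, we get
$$\int(h_t-h_{t-1})\,d\mu\ \ge\ f_t(x_t)+\frac1\eta\sum_i(w_{t,i}-w_{t-1,i})-\lambda c_t(x_t).$$
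Now sum over $t$.

(d) Evaluate (1) at $y$. Its $N$-length is at most $S(y)$ because $a^*\in\mathcal A$. Prices never decrease, so
$$\sum_t\langle w_t,g_t(y_t)\rangle\le\sum_iw_{\tau,i}\,G_i(y)\le\Phi. \qquad ∎$$

### A.3. Proof of Theorem 3.1

Let $\tau$ be the last round, and let $y$ be admissible with cost $V$. The measure $\mu$ is symmetric, so parts (c) and (d) give
$$F(x)+\frac{\Phi-\delta}{\eta}\le V+\Phi .$$
Since $\Phi\ge\delta$ and $\eta<1$, it follows that $F(x)\le V+\delta$. Since $F(x)\ge0$, it also follows that
$$\Phi\le\frac{\delta+\eta V}{1-\eta},\qquad V+\Phi\le\frac{V+\delta}{1-\eta}.$$
Part (c) now gives the bound on $G_i$.

For the switching cost, let $u_t=h_t-h_{t-1}$. By (a), $u_t\ge0$ on $K$. The divergence theorem for Lipschitz functions gives
$$x_t-x_{t-1}=-\frac1{|K|}\int_{\partial K}u_t\,n\,d\sigma .$$
Fix $a\in\mathcal A$. Apply $N_a$, sum over $t$, and use (d):
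$$\sum_tN_a(x_t-x_{t-1})\le\frac1{|K|}\int_{\partial K}h_\tau\,N_a(n)\,d\sigma\le\frac1{|K|}\int_{\partial K}\big(V+\Phi-\langle v,y_\tau\rangle\big)N_a(n)\,d\sigma .$$
The linear term integrates to zero, because $K=-K$ and $N_a(n(-v))=N_a(n(v))$. By Lemma A.1, the right side is at most $d(V+\Phi)$. Taking the maximum over $a$ gives the bound on $S$.

When $m=0$, the same argument applies with $\Phi=\delta=0$. ∎

### A.4. Proof of Theorem 3.4

The two constructions adapt those of Friedman & Linial (1993) and Azar et al. (1995).

For $t=1,\dots,d$, request the face of $[-1,1]^d$ on which coordinate $t$ equals $\varepsilon_t\in\{\pm1\}$. Choose $\varepsilon_t$ opposite in sign to the player's current coordinate $t$, and arbitrarily if that coordinate is zero. The player moves at least $1$ in each round. The offline solution moves once, to $(\varepsilon_1,\dots,\varepsilon_d)$, at cost $1$.

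For the second bound, let $R=\lfloor\log_2m\rfloor\ge1$ and $\varepsilon\in(0,1)$. Fix $e\ne0$ with $\|e\|_i\le\varepsilon/R$ for all $i$. Begin with a set $I$ of $2^R$ active resources.

In each of $R$ rounds, split $I$ into halves $I_0,I_1$ and request the segment $\{se:0\le s\le1\}$. The point $se$ charges $(1-\varepsilon)s$ to each resource in $I_0$ and $(1-\varepsilon)(1-s)$ to each resource in $I_1$. Keep the half that the player charges more, and discard the other. The last active resource is charged at least $(1-\varepsilon)R/2$.

The offline solution always takes the endpoint that charges only the discarded half. Each resource is discarded at most once, so its hitting cost is at most $1-\varepsilon$. Its switching cost is at most $\varepsilon$. Let $\varepsilon\to0$. ∎

## B. Proofs for Section 4 (Demand Constraints)

### B.1. Proof of Theorem 4.1

Let $\tau$ be the first round in which progress reaches $1$, or the last round if there is none. Progress through round $\tau$ is at most $2$, and later rounds incur no hitting costs. Evaluating (1) at the path that stays at $0$ gives $h_\tau\le0$.

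**Hitting costs.** Lemma A.2(c) gives $F(x)+\Phi-\delta\le2\lambda$. Hence $F(x)\le2\lambda$ and $\Phi\le\delta+2\lambda$. The bound on $G_i$ follows.

**Progress.** If $z(x)<1$, then $\tau$ is the last round. Parts (c) and (d) and the symmetry of $\mu$ give
$$F(x)+\Phi-\delta-\lambda z(x)\le\mathrm{cost}(y)+\Phi-\lambda z(y).$$
Since $F(x)\ge0$, this is the claimed bound.

**Switching cost.** Let $u_t=h_t-h_{t-1}$. By Lemma A.2(a), $u_t\ge-\lambda$ everywhere on $K$, and $u_t\ge-\lambda c_t(\xi_t)$ almost everywhere on $K$. If $u\ge-b$ and $b\ge0$, then $|u|\le u+2b$. Using $\sum_{t\le\tau}u_t=h_\tau\le0$ and the concavity of $c_t$, we obtain
$$\sum_{t\le\tau}|u_t|\le2\lambda T\ \text{ on }K,\qquad \int\sum_{t\le\tau}|u_t|\,d\mu\le2\lambda\sum_{t\le\tau}c_t(x_t)\le4\lambda. \tag{2}$$

Let $\pi(v)=e^{-D\|v\|_*}/Z$ be the density of $\mu$. Integration by parts gives
$$x_t-x_{t-1}=\int_Ku_t\,\nabla\pi\,dv-\int_{\partial K}u_t\,\pi\,n\,d\sigma. \tag{3}$$
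The gradient of the dual norm has $N$-norm $1$, so $N(\nabla\pi)=D\pi$ almost everywhere. Integrating the density over $K/2$ shows that $Z\ge2^{-d}|K|e^{-D/2}$. By Lemma A.1,
$$\int_{\partial K}\pi\,N(n)\,d\sigma\le\frac{e^{-D}d\,|K|}{Z}\le d\,2^de^{-D/2}=\frac{d\,2^de^{-3d/2}}{T}\le\frac1T .$$

Apply $N$ to (3), sum over $t$, and use (2). The length through round $\tau$ is at most $4\lambda D+2\lambda$. Returning to the origin at most doubles it. The total cost is at most $8\lambda D+6\lambda$, which is at most $10\lambda D$ because $D\ge3$. ∎

### B.2. Proofs of Corollaries 4.2 and 4.3

For Corollary 4.2, take $\lambda=4$ and $\delta=1$. Then $\ell(x)\le40D$ and $G_i(x)\le\ln(9m)$ on every input. If some safe solution meets the demand, then $z(x)\ge\frac12$.

Play $x_t/\beta$ with $\beta=40D+\ln(9m)$. This point lies in $X_t$. Since $g_{t,i}(0)=0$, convexity makes the scaled solution safe. Since $c_t(0)\ge0$, concavity makes its progress at least $z(x)/\beta$. ∎

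For Corollary 4.3, staying at the origin is $\theta$-competitive and uses no resources. For the other bound, take $\delta=L$ and $\lambda=\sqrt{UL/D}$, and let $y$ be optimal. By Theorem 4.1, the player's objective is at most
$$10L\sqrt{\theta D}+U(1-z(y))_++\sqrt{\theta D}\,\big(\mathrm{cost}(y)+L\big)\le12\sqrt{\theta D}\cdot\mathrm{OPT}.$$
The bound on $G_i$ holds because $\lambda/\delta\le\sqrt\theta$. ∎

### B.3. Proof of Theorem 4.4

Let $H=\max\{d-1,\lfloor\log_4(T-1)\rfloor\}$. Then $H\ge4$ and $H=\Theta(d+\log T)$.

**Lemma B.1.** *Using at most $T-1$ rounds and linear functions $c_t$, an adversary can force one of the following outcomes:*

*(i) $\ell(x)\ge H$;*

*(ii) $z(x)\le(\ell(x)+1)/H$, while some solution has progress $1$ and length $1$.*

*Proof.* Suppose first that $H=d-1$. Write points as $(s,u)\in[0,1]\times[-1,1]^H$. In round $t\le H$, require $u^t=\varepsilon_ts$ and let $c_t=s/H$. Choose $\varepsilon_t\in\{\pm1\}$ opposite in sign to the player's current $u^t$. The player moves at least $s_t$ in round $t$, so $\ell(x)\ge Hz(x)$. The point $(1,\varepsilon_1,\dots,\varepsilon_H)$ serves every round, which gives (ii).

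Otherwise, use one coordinate and let $\kappa=2^{-H}/H$. An *episode* begins with the player at $0$. It has up to $H$ rounds with $X_t=[0,1]$ and $c_t(s)=s/H$. Let $e_t$ be the player's progress in the episode before round $t$. If $x_t>H(e_t+\kappa)$, interrupt the episode with one round in which $X_t=\{0\}$ and $c_t=0$, and begin another.

An interrupted episode has progress $e_t+x_t/H\le2x_t/H$ and length at least $2x_t$. So its length is at least $H$ times its progress, and also at least $2^{1-H}$.

In an uninterrupted episode, $e_t+\kappa$ at most doubles in each round. Its progress is therefore at most $2^H\kappa=1/H$.

Stop after the first uninterrupted episode, or after $H2^{H-1}$ interrupted ones. In the first case, (ii) holds, since the offline solution can move to $1$ for the last episode. In the second case, (i) holds. The number of rounds is at most $H(H+1)2^{H-1}\le4^H\le T-1$. ∎

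**Part 1.** A safe algorithm rules out (i), so its progress is at most $2/H$.

For the dependence on $m$, let $R=\lfloor\log_2m\rfloor\ge1$ and halve the active resources as in Appendix A.4. In each round, request a copy of the triangle $\{s_0,s_1\ge0:s_0+s_1\le1\}$, scaled to have diameter $1/R$. Let $c_t=(s_0+s_1)/R$, and charge $s_b$ to the resources in $I_b$. Keep the half with the larger charge.

The last active resource is charged at least $Rz(x)/2$, so $z(x)\le2/R$. Always choosing the vertex that charges $1$ to the discarded half is safe and meets the demand. Together, the two bounds prove Part 1.

**Part 2.** Use Lemma B.1 with $f_t=Lc_t$, and scale all the sets by $p=\sqrt{UL/H}$.

If the player's length is at least $pH/4$, append one round. Its set is a segment of length $L$ from the origin, along which $c_t$ rises linearly from $0$ to $1$, and $f_t=Lc_t$. Then $\mathrm{OPT}\le2L$, so the ratio is at least $\sqrt{\theta H}/8$.

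Otherwise, (ii) holds and $z(x)\le\frac14+\frac1H\le\frac12$. The player pays at least $U/2$, while $\mathrm{OPT}\le p+L$. The ratio is at least $\frac14\min\{\sqrt{\theta H},\theta\}$. ∎

## C. Proofs for Section 5 (General Metrics)

We may assume that algorithms are lazy: they move one server, to the request, and only if the request is uncovered. Postponing the other moves replaces each server's path by a subsequence of it. This does not increase its length in any pseudometric.

### C.1. Proof of Theorem 5.1

**The lifted space.** Let $Z$ be the $\ell_1$-sum of $m$ copies of $\ell_\infty(X)$. For $w\in\mathbb R^m_{>0}$, define the weighted Kuratowski embedding
$$J_w(x)=\Big(w_i\big(d_i(x,\cdot)-d_i(o,\cdot)\big)\Big)_{i\le m}\in Z.$$
Then $J_w(o)=0$ and, for $w'\ge w$,
$$\|J_wx-J_wx'\|=\sum_iw_i\,d_i(x,x'), \tag{4}$$
$$\|J_{w'}x-J_wx\|=\sum_i(w_i'-w_i)\,d_i(o,x)=\|J_{w'}x\|-\|J_wx\|. \tag{5}$$

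Run the given algorithm on $Z$ from $k$ distinct points of norm at most $1/k$. Let $\mathrm{ALG}_Z$ and $\mathrm{OPT}_Z$ be the online and optimal costs, measured as if all servers started at $0$. This changes each cost by at most $1$, so
$$\mathbb E\,\mathrm{ALG}_Z\le\rho\,(\mathrm{OPT}_Z+2). \tag{6}$$

**The algorithm.** Define
$$d_i^+(x,x')=d_i(x,x')+d_i(o,x')-d_i(o,x)\in[0,\,2d_i(o,x')].$$
On a path starting at $o$, the $d_i^+$-length is at least the $d_i$-length.

Let $b_{t,i}$ be the expected $d_i^+$-length of our move in round $t$. Set
$$\eta=\frac1{32\rho},\qquad w_{t,i}=\exp\Big(\eta\sum_{s<t}b_{s,i}\Big).$$
In round $t$, issue the request $J_{w_t}(r_t)$ in $Z$. Choose a lifted server that covers it, and move the real server with the same label to $r_t$. The weights depend only on earlier requests, so the lifted sequence is oblivious.

Suppose the input has $T$ requests and a solution within the budgets. Then $d_i(o,r_t)\le1$, so $b_{t,i}\le2$. Let $\Phi=\sum_iw_{T+1,i}$.

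**The offline cost in $Z$.** In round $t$, keep each offline server at the image of its real position under $J_{w_t}$. By (4), its real moves cost at most $\Phi$, summed over all servers.

At every time, the $d_i$-distances of the offline servers from $o$ sum to at most $1$. By (5), the changes of weights therefore also cost at most $\Phi$ in total. Hence $\mathrm{OPT}_Z\le2\Phi$.

**The online cost.** Suppose that in round $t$ a server moves from $x$, with lifted position $p=J_{w_s}x$ for some $s\le t$. Its new lifted position is $p'=J_{w_t}r_t$. By (4), the triangle inequality, and (5),
$$\sum_iw_{t,i}\,d_i^+(x,r_t)=\|J_{w_t}x-p'\|+\|p'\|-\|J_{w_t}x\|\le\|p-p'\|+\|p'\|-\|p\|.$$
Along each server's path, the last two terms telescope to at most the length of that path. With (6) and $\Phi\ge1$, this gives
$$\sum_t\langle w_t,b_t\rangle\le2\,\mathbb E\,\mathrm{ALG}_Z\le8\rho\Phi .$$
Since $e^s-1\le2s$ on $[0,1]$,
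$$\Phi-m\le2\eta\sum_t\langle w_t,b_t\rangle\le\Phi/2 .$$
Thus $\Phi\le2m$, and $\mathbb E\,C_i\le\sum_tb_{t,i}\le32\rho\ln(2m)$. ∎

### C.2. Proof of Theorem 5.2

Let $n=\lfloor(k+1)/2\rfloor$. On an $n$-point metric space, the $(n-1)$-server problem is the problem of moving one *hole*, which must avoid each request.

Take such a space $Y$, of diameter $\Delta$, on which no algorithm has ratio below $\rho\ge1$, even with an additive constant. We may take $\rho=n-1$ for deterministic algorithms (Manasse et al., 1990) and $\rho=\Omega(\log^2n)$ for randomized ones (Bubeck et al., 2023). Fix a starting point for the hole.

**Lemma C.1.** *If $M\ge8\Delta$, every algorithm on $Y$ has an input with optimum at most $M$ on which its expected cost is at least $\rho M/4$.*

*Proof.* Suppose not. Split any input greedily into maximal pieces whose optimum from the starting point is at most $M$. Restart the algorithm on each piece, at an extra cost of at most $\Delta$.

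One request raises the optimum by at most $\Delta$, and so does changing the starting point. Every solution therefore pays at least $M-2\Delta$ on each piece except the last. The restarted algorithm has ratio at most $(\rho M/4+\Delta)/(M-2\Delta)\le\rho/2$ with an additive constant, a contradiction. ∎

**The space.** Let $R=\lfloor\log_2m\rfloor$ and $M=16(k+1)R\Delta$. Arrange $2^R$ resources as the leaves of a complete binary tree, and identify each node with its set of leaves.

For each internal node $I$, with children $I_0,I_1$, create a cluster $Q_I$ of $k+1$ points. It consists of two copies $Y\times\{0,1\}$ of $Y$, and one extra point if $k$ is even. Let $X$ consist of $o$ and all the clusters.

Within copy $b$ of $Q_I$, let $d_i$ be the metric of $Y$ if $i\in I_b$, and zero otherwise. All other pairs of distinct points are at distance $\Delta$ in every $d_i$. These are pseudometrics.

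**One phase.** Suppose the current node is $I$. We translate each request $y\in Y$ into a *block* that requests $(y,0)$, $(y,1)$ and the extra point, if present. All moves in the phase end in $Q_I$, so all resources in $I_b$ are charged the same amount $\Gamma_b$.

Track an uncovered point of $Q_I$, and call it the hole. When the hole is requested, a server arrives from some point $p$. If $p\in Q_I$ is left uncovered, move the hole to $p$. Otherwise, move it to any uncovered point of $Q_I$.

The second case increases the number of covered points of $Q_I$. That number never decreases, so the second case occurs at most $k$ times. If $\Lambda$ is the length of the hole's path in the metric $\max_id_i$, then
$$\Lambda\le\Gamma_0+\Gamma_1+k\Delta .$$

We now define an algorithm on $Y$, treating the outcome of earlier phases as its internal randomness. If the hole ends the block for $y$ at $(y',b)$ with $y'\ne y$, this algorithm moves to $y'$. Otherwise, call the block *exceptional* and move to any point other than $y$.

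The hole moves only when it is requested. In an exceptional block it therefore moves between two of the requested points, at cost $\Delta$. The first block, each exceptional block, and each block following an exceptional one cost the algorithm on $Y$ at most $\Delta$. Every other block costs it at most the hole's movement in that block. Its total cost is at most $2\Lambda+\Delta$.

Apply Lemma C.1 to this algorithm. We obtain a phase whose underlying input has optimum at most $M$, and for which
$$\mathbb E[\Gamma_0+\Gamma_1]\ge\rho M/8-(k+1)\Delta\ge\rho M/16 .$$
Continue with a child $I_b$ for which $\mathbb E\,\Gamma_b\ge\rho M/32$, and discard the other child. These choices depend only on expectations, so the adversary is oblivious.

**Combining the phases.** Start at the root. After $R$ phases, one resource has expected consumption at least $R\rho M/32$.

In each phase, the offline solution moves its servers into the cluster, at cost at most $k\Delta$ per resource. It then keeps the hole in the copy of the discarded child and moves it optimally there. This costs at most $M$ for the resources of that child and nothing for the others.

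Each resource is discarded at most once, so its offline consumption is at most $M+Rk\Delta\le2M$. After all distances are divided by $2M$, the budgets can be met offline. The augmentation is therefore at least $\rho R/64$. ∎
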